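\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:tame}}
\newtheorem*{thmB}{Theorem \ref{thm:converse}}
\newtheorem*{thmC}{Theorem \ref{thm:rigid}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Elliptic distributions and smooth generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

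\begin{abstract}
We show that the complex symplectic quadrangle is not rigid as a smooth
generalized quadrangle, and we determine all of its small deformations. If a
rank four distribution on $\CC\PP^3$ can be joined to the holomorphic contact
distribution through tame elliptic distributions, then its horizontal spheres of
degree one are the lines of a smooth quadrangle. This is the counterpart, for
quadrangles, of Gromov's theorem on pseudoholomorphic lines in $\CC\PP^2$. It
follows that non-Moufang smooth quadrangles with parameters $(2,2)$ exist, have
infinitely many moduli, and can have trivial automorphism group.
\end{abstract}

\subjclass{51H25 (51E12, 32Q65, 58A30, 53C28)}
\keywords{Generalized quadrangle, fat distribution, pseudoholomorphic curve,
twistor correspondence}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to decide whether a smooth generalized quadrangle whose
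lines and line pencils are 2-spheres has to be classical. We show that it does
not, by means of a twistor correspondence between such quadrangles and a class of
rank four distributions on $\CC\PP^3$.

A \emph{generalized quadrangle} consists of a set $P$ of points, a set $L$ of
lines and a set $F\subset P\times L$ of incident pairs. Every element is incident
with at least three others, and two points lie on at most one line. Moreover,
whenever a point $p$ is not on a line $\ell$, there is exactly one point $q$ of
$\ell$ that is joined to $p$ by a line $m$. The quadrangle is \emph{smooth} if
$P$ and $L$ are compact manifolds, $F$ is a closed submanifold, and $(q,m)$
depends smoothly on $(p,\ell)$. Its \emph{parameters} are the dimension of a line
and the dimension of the pencil of lines through a point. The classical example
with parameters $(2,2)$ is the symplectic quadrangle $W(\CC)$. Its points are
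those of $\CC\PP^3$, and its lines are the projective lines tangent to the
holomorphic contact distribution $D_0$.

For projective planes the analogous question is well understood. Smooth
projective planes are characterized by transversality conditions, so that every
small deformation of the flag manifold is again a projective plane
\cite{BI,McKay}. Gromov \cite{Gromov} proved the global result that, for any tame
almost complex structure on $\CC\PP^2$, the pseudoholomorphic spheres of degree
one form a projective plane.

Neither argument applies directly to quadrangles. Most small deformations of the
flag manifold of $W(\CC)$ are not quadrangles of this kind (Remark
\ref{rmk:notopen}), and curves in a 6-manifold have no intersection numbers.
Indeed, the known results point towards rigidity. Kramer showed that a quadrangle
with parameters $(2,2)$ is $W(\CC)$ or its dual if it is holomorphic
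\cite{KramerHol} or point homogeneous \cite{KramerThesis}. Isoparametric
hypersurfaces with four principal curvatures give smooth quadrangles
\cite{Immervoll}, many of them non-Moufang, but for multiplicities $(2,2)$ the
hypersurface is the homogeneous one \cite{OT}. Non-classical \emph{topological}
quadrangles with these parameters can be obtained from 4-dimensional Laguerre
planes \cite{Steinke,Schroth}, by a construction which does not supply a smooth
structure. To our knowledge it has remained open whether there is any smooth
example besides $W(\CC)$ and its dual.

We now describe our results, section by section.

Section \ref{sec:lines} deals with \emph{elliptic} rank four distributions on
$\CC\PP^3$. They form an open class which contains $D_0$. Their local geometry
was studied by \v Cap and Eastwood \cite{CE}, and Bhowmick \cite{Bhowmick}
constructed horizontal discs for some of them. We show that immersed horizontal
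spheres of degree one always move in smooth 6-dimensional families, and we call
the distribution \emph{complete} if one of these families is compact.

In Section \ref{sec:quad} we prove that a complete distribution $D$ defines a
smooth quadrangle $\cQ(D)$ with parameters $(2,2)$. Its lines are the embedded
2-spheres that are tangent to $D$ and generate $H_2(\CC\PP^3)$. Two such
quadrangles are isomorphic exactly when the distributions are diffeomorphic. We
also show that a complete distribution is \emph{tame}, i.e., some closed 2-form
is nonzero on all of its integral planes. The main result, proved in Section
\ref{sec:tame}, is that tameness is the only condition that has to be maintained
along a deformation.

\begin{thmA}
The complete distributions form an open and closed subset of the space of tame
elliptic distributions on $\CC\PP^3$. In particular, every $D$ in the connected
component of $D_0$ defines a smooth generalized quadrangle $\cQ(D)$ with
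parameters $(2,2)$.
\end{thmA}

The main difficulty is to prevent the lines from developing cusps. In dimension
four this is done by the adjunction formula. Here we show that a cusp would force
the union of the lines through it to have vanishing volume, although this union
represents the hyperplane class.

In Section \ref{sec:converse} we reverse the construction near the classical
model.

\begin{thmB}
Every smooth generalized quadrangle sufficiently close to $W(\CC)$ is $\cQ(D)$
for a unique complete distribution $D$, and $D$ is close to $D_0$.
\end{thmB}

Section \ref{sec:examples} contains examples, among them the following, which
answer the question above.

\begin{thmC}
For every $n$ there is a family of smooth quadrangles with parameters $(2,2)$,
parametrized by a finite-dimensional ball and containing $W(\CC)$, in which each
isomorphism class has codimension at least $n$. Almost every member of the family
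has trivial automorphism group and is not Moufang.
\end{thmC}

We do not know whether the space of tame elliptic distributions is connected, nor
whether Theorem \ref{thm:converse} extends to all smooth quadrangles with
parameters $(2,2)$.

\subsection*{Conventions}
Everything is of class $C^\infty$, and closeness refers to the $C^\infty$
topology. Isomorphisms of quadrangles are assumed to be continuous. From now on
$P=\CC\PP^3$ with its usual orientation, and $h\in H^2(P;\mathbb Z)$ is the
hyperplane class. The sphere $S^2$ has its standard complex structure and metric.

\section{Elliptic distributions and their lines}\label{sec:lines}

The deformation theory of horizontal spheres reduces to two Cauchy--Riemann
equations on line bundles. This section derives them and draws the first
consequences.

\subsection{Definitions}
Let $D\subset TP$ be a distribution of rank four, and let
$\theta\colon TP\to Q=TP/D$ be the projection. The \emph{Levi form}
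$\Omega\colon\Lambda^2D\to Q$ is defined by $\Omega(X,Y)=-\theta([X,Y])$. An
\emph{integral plane} is a 2-plane in $D$ on which $\Omega$ vanishes. The tangent
planes of a surface tangent to $D$ are integral.

\begin{definition}
The distribution $D$ is \emph{elliptic}, or \emph{fat}, if $\alpha\circ\Omega$ is
nondegenerate for every nonzero $\alpha\in Q^*$. It is \emph{tame} if there is a
closed 2-form on $P$ which is nonzero on every integral plane.
\end{definition}

Let $D$ be elliptic. By \cite[Theorem 1]{CE} there is a canonical almost complex
structure $J$ which induces the orientation of $P$, preserves $D$, and makes
$\Omega$ complex bilinear. It depends continuously on $D$, and for $D_0$ it is
the usual complex structure. Since $D$ has complex rank two, the integral planes
are exactly the complex lines in $D$. We orient them by $J$. They form an
$S^2$-bundle $\PP(D)\to P$ with simply connected total space.

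The Levi form identifies $\Lambda^2_\CC D$ with $Q$, so $c_1(D)=c_1(Q)=nh$ for an
integer $n$. From $p_1(P)=4h^2$ we get $c_2(D)=(n^2-2)h^2$. The Euler class then
gives $n(n^2-2)=4$, whence $n=2$. Thus
\begin{equation}\label{eq:chern}
c_1(Q)=2h,\qquad c_1(TP)=4h.
\end{equation}

\begin{definition}
A \emph{line} of $D$ is a $J$-holomorphic map $u\colon S^2\to P$ of degree one
with $\theta(du)=0$, considered up to M\"obius reparametrization.
\end{definition}

Fix a Hermitian metric on $TP$, identify $Q$ with $D^\perp$, and choose a
Hermitian connection $\nabla$ which preserves $D$ and $Q$. Write $X_D$ for the
$D$-component of a vector $X$. The $Q$-valued 2-form $d^\nabla\theta$ restricts
to $\Omega$ on $D$. Hence there is a real bilinear tensor
$T\colon Q\times TP\to Q$ such that
\begin{equation}\label{eq:structure}
d^\nabla\theta(X,Y)=\Omega(X_D,Y_D)+T(\theta X,Y)-T(\theta Y,X).
\end{equation}

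We use the following standard facts; see \cite{HLS} and
\cite[Chapter 2 and Appendix C]{MS}.
\begin{itemize}
\item[(F1)] A real linear Cauchy--Riemann operator on a complex line bundle of
degree $d\ge0$ over $S^2$ has a kernel of real dimension $2d+2$. At each of its
zeros, a nonzero element of the kernel has leading term $az^k$ with $a\neq0$ and
$k\ge1$. The orders $k$ add up to $d$.
\item[(F2)] A nonconstant $J$-holomorphic sphere has finite fibers and finitely
many critical points. At each point its first nonconstant Taylor term has the
form $az^k$. Spheres of degree one are simple, and two simple spheres with the
same image differ by a M\"obius transformation.
\end{itemize}

\subsection{Two Cauchy--Riemann equations}

\begin{lemma}\label{lem:dichotomy}
Let $u$ be a $J$-holomorphic sphere of degree one. Then $\sigma=\theta(du)$
vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
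The form $\sigma$ has type $(1,0)$. It is therefore a section of
$K_{S^2}\otimes u^*Q$, which has degree zero by \eqref{eq:chern}. In a local
coordinate $x+iy$ we have $u_y=Ju_x$, so the first term of \eqref{eq:structure}
pulls back to zero. What remains is
\begin{equation}\label{eq:CR1}
d^\nabla\sigma(\partial_x,\partial_y)
=T(\sigma(\partial_x),u_y)-T(\sigma(\partial_y),u_x).
\end{equation}
For fixed $u$ this is a real linear Cauchy--Riemann equation for $\sigma$, and
(F1) applies.
\end{proof}

Now let $u$ be a line and let $u_t$ be any deformation of the map $u$. Denote its
variation field by $\xi$ and put $s=\theta(\xi)$. By \eqref{eq:structure}, the
first variation of $\theta(du_t)$ is
\begin{equation}\label{eq:variation}
\dot\sigma=\nabla s+T(s,du)+\Omega(\xi_D,du).
\end{equation}
The last term has type $(1,0)$. If $\dot\sigma=0$, then $s$ belongs to
\[
V_u=\{s\in\Gamma(u^*Q):\ (\nabla s+T(s,du))^{0,1}=0\}.
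\]
By (F1), $\dim V_u=6$, and every nonzero element of $V_u$ has exactly two zeros,
counted with multiplicity. This holds whether or not $u$ is immersed. For a
holomorphic contact structure $V_u=H^0(u^*Q)$, which is the familiar description
of the deformations of a Legendrian curve \cite{BryantExotic}.

\begin{lemma}\label{lem:jacobi}
Let $u_t$ be a family of parametrized immersed lines. Let $\xi^\perp$ be the
component of $\xi$ normal to $u=u_0$, and let $\dot\lambda(z)$ be the covariant
derivative at $t=0$ of the tangent plane $du_t(T_zS^2)\in\PP(D)$. Then, pointwise
on $S^2$,
\begin{align}
|\xi^\perp|\,|du|&\le C\,(|s|+|\nabla s|),\label{eq:normal}\\
|s|+|\nabla s|&\le C\,|\xi|,\label{eq:onejet}\\
|\nabla^2s|&\le C\,(|\xi|+|du|^2|\dot\lambda|).\label{eq:twojet}
\end{align}
The constant depends only on an upper bound for the $C^2$ norm of $u$ and,
locally uniformly, on $D$, the metric and the connection.
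\end{lemma}

\begin{proof}
We have $\dot\sigma=0$. Since $\Omega$ is a nondegenerate complex 2-form on $D$,
the quantity $|\Omega(\xi_D,du)|$ is comparable to $|\xi_D^\perp|\,|du|$. So
\eqref{eq:variation} gives \eqref{eq:normal} and \eqref{eq:onejet}.
Differentiating \eqref{eq:variation} yields
$\nabla^2s=-\Omega(\nabla\xi_D,du)+O(|\xi|)$. Up to torsion terms of size
$O(|\xi|)$, we have $\nabla_x\xi_D=\nabla_tu_x$ and $\nabla_y\xi_D=J\nabla_tu_x$.
The component of $\nabla_tu_x$ normal to $\CC u_x$ has length
$|u_x|\,|\dot\lambda|$, and \eqref{eq:twojet} follows.
\end{proof}

\subsection{The manifold of immersed lines}
Let $\cM$ be the space of immersed lines of $D$, and let $\cM_1\to\cM$ be the
$S^2$-bundle of immersed lines with a marked point of the domain. Define
\[
\tau\colon\cM_1\to\PP(D),\qquad \tau(u,z)=du(T_zS^2).
\]

\begin{proposition}\label{prop:moduli}
The space $\cM$ is a 6-manifold and $\tau$ is a local diffeomorphism. If
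$D_k\to D$, then every immersed line of $D$ is a limit of lines of $D_k$. If
$\cM$ has a compact component, then the same holds for all distributions close to
$D$.
\end{proposition}

\begin{proof}
Let $u$ be an immersed line, and let $K$ be the kernel of the linearized
$J$-holomorphic curve equation at $u$. By \eqref{eq:chern} this linearization has
index $6+2\cdot4=14$.

Take $\xi\in K$ and a deformation $u_t$ with variation field $\xi$. Then $u_t$ is
$J$-holomorphic up to $O(t^2)$, and $\theta(du_t)=t\dot\sigma+O(t^2)$. Pulling
back \eqref{eq:structure} by $u_t$ and differentiating at $t=0$, we see that
$\dot\sigma$ has type $(1,0)$ and solves \eqref{eq:CR1}. Thus
$\xi\mapsto\dot\sigma$ maps $K$ to a space of dimension 2. On its kernel $K'$,
the map $\xi\mapsto s$ takes values in $V_u$, which has dimension 6. If
$\xi\in K'$ and $s=0$, then $\xi$ is tangent to $u$ by \eqref{eq:variation}, so
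it comes from the 6-dimensional space of holomorphic vector fields on $S^2$.
Hence $\dim K\le14$. Comparing with the index, we conclude that $\dim K=14$, that
$u$ is a regular $J$-holomorphic curve, and that both maps above are onto.

By the implicit function theorem, the unparametrized $J$-holomorphic spheres near
$u$ form an 8-manifold, which persists under small changes of $J$. On its
universal family, $\sigma$ is a section of a real vector bundle of rank two. This
section is transverse to zero, because $\dot\sigma$ can be any solution of
\eqref{eq:CR1}, and by (F1) these solutions take all values at any given point.
By Lemma \ref{lem:dichotomy} the zero set is a union of fibers, and it coincides
locally with $\cM_1$. So $\cM$ is a 6-manifold. Transverse zeros, and compact
components of a transverse zero set, persist under perturbation. Since Lemma
\ref{lem:dichotomy} also holds for the perturbed distribution, this proves the
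last two assertions.

A tangent vector to $\cM_1$ at $(u,z)$ is an element $\xi\in K'$, modulo the
holomorphic vector fields which vanish at $z$. If it lies in the kernel of
$d\tau$, then $\xi(z)=0$ and $\dot\lambda(z)=0$. By \eqref{eq:onejet} and
\eqref{eq:twojet}, $s$ vanishes at $z$ to order at least three. So $s=0$, and the
tangent vector is zero. Both $\cM_1$ and $\PP(D)$ have dimension 8, so $\tau$ is
a local diffeomorphism.
\end{proof}

\begin{definition}
An elliptic distribution is \emph{complete} if $\cM$ has a compact component.
\end{definition}

The distribution $D_0$ is complete, since its lines are those of $W(\CC)$.

\section{The quadrangle of a complete distribution}\label{sec:quad}

Throughout this section $D$ is complete, $L$ is a compact component of $\cM$, and
$U\subset\cM_1$ is its preimage. The map $\tau\colon U\to\PP(D)$ is a connected
covering of a simply connected manifold, hence a diffeomorphism. We obtain a
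double fibration with 2-spheres as fibers,
\[
P\longleftarrow\PP(D)\cong U\longrightarrow L .
\]
As in Gromov's treatment of $\CC\PP^2$, the incidence axioms will come from
positivity of intersections. We intersect a line with the union of all lines
through a point.

\subsection{The lines through a point}
Let $\cC=U\times_LU$ be the compact 10-manifold of lines $u\in L$ with two marked
points $z$ and $w$, possibly equal. The maps
\[
a(u,z,w)=u(z),\qquad e(u,z,w)=u(w)
\]
are fiber bundle projections onto $P$. The fiber $B_p=a^{-1}(p)$ is an
$S^2$-bundle over $\PP(D_p)$. We orient it by the complex orientations of base
and fiber, and we write $e_p\colon B_p\to P$ for the restriction of $e$.

\begin{lemma}\label{lem:perp}
The map $e_p$ represents the class of a hyperplane. At a point $(u,z,w)$ with
$w\ne z$ it is an immersion, and it is transverse to every integral plane
$\lambda\ne\tau(u,w)$ at $u(w)$. The sign of this intersection does not depend on
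$p$, on $(u,z,w)$ or on $\lambda$.
\end{lemma}

\begin{proof}
Let $f$ be a fiber of $B_p\to\PP(D_p)$, and let $\Sigma$ be the section $w=z$.
The map $du(z)$ identifies the normal bundle of $\Sigma$ with the tautological
bundle of $\PP(D_p)$, so $\Sigma\cdot\Sigma=-1$. The class $e_p^*h$ has degree 1
on $f$ and degree 0 on $\Sigma$, so it is dual to $\Sigma+f$. Therefore
$\int_{B_p}e_p^*h^2=(\Sigma+f)^2=1$.

A nonzero tangent vector to $\PP(D_p)$ gives a variation field with $\xi(z)=0$
and $s\ne0$. By \eqref{eq:onejet}, $s$ has a double zero at $z$, so $s(w)\neq0$.
Hence $de_p$ is injective, and its image meets $D$ exactly in $\tau(u,w)$.
Distinct complex lines in $D$ are complementary, which gives the transversality.
The sign is constant because the set of all $(u,z,w,\lambda)$ with $w\ne z$ and
$\lambda\ne\tau(u,w)$ is connected.
\end{proof}

\subsection{The incidence axioms}

\begin{theorem}\label{thm:quad}
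Let $D$ be complete.
\begin{enumerate}
\item The members of $L$ are embedded, and $\cQ(D)=(P,L,U)$ is a smooth
generalized quadrangle with parameters $(2,2)$.
\item Every line of $D$ belongs to $L$.
\item The distribution $D$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\ell\in L$ and $p\notin\ell$. Since $\tau$ is injective on $U$, the line
$\ell$ is not tangent to any member of $L$ through $p$. By Lemma \ref{lem:perp},
all intersections of the maps $\ell$ and $e_p$ are transverse and have the same
sign, and their algebraic number is 1. So the sign is positive and
\begin{equation}\label{eq:one}
\text{there is exactly one pair }(b,w')\in B_p\times S^2
\text{ with }e_p(b)=\ell(w').
\end{equation}

Let $q\ne p$. The compact set $e_q^{-1}(p)$ lies in the region where $e_q$ is an
immersion, so it is finite. Hence some member of $L$ passes through $q$ and
misses $p$. Applying \eqref{eq:one} to it, we find that $e_p^{-1}(q)$ has at most
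one element. Consequently two points lie on at most one member of $L$. Also, no
member of $L$ has a double point $q$, as we see by choosing for $p$ another of
its points.

Thus $U$ embeds in $P\times L$, and \eqref{eq:one} is the remaining axiom of a
quadrangle. By transversality and the implicit function theorem, the solution in
\eqref{eq:one} depends smoothly on $(p,\ell)$.

(2) Let $v$ be a line of $D$ which is not in $L$. Its image is not contained in a
member of $L$. A quadrangle has no triangles, so $v$ contains two points
$q_i=v(w_i)$, $i=1,2$, which are not collinear in $\cQ(D)$. Moving them slightly,
we may assume that $dv(w_i)\ne0$. The points collinear with both $q_1$ and $q_2$
correspond bijectively to the pencil at $q_1$, and also to the pencil at $q_2$.
We can therefore choose such a point $p$ for which neither line $pq_i$ is tangent
to $v$ at $w_i$.

Then $e_p$ has two transverse intersections with $v$, and so does $e_{p'}$ for
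$p'$ near $p$. Almost every $p'$ lies neither on $v$, nor on a member of $L$
tangent to $v$, nor on a member of $L$ through a critical value of $v$. For such
$p'$, all intersections of $e_{p'}$ with $v$ are transverse and positive. This
contradicts the fact that $v$ has degree one.

(3) We use a Radon transform, as McKay \cite{McKay} does for projective planes.
Let $\mu$ be a volume form on $P$, and let $\omega=e_*a^*\mu$, where $e_*$
denotes integration over the fibers. This is a smooth closed 2-form. Its value on
an integral plane $\lambda$ at $q$ is the integral over $e^{-1}(q)$ of the
Jacobian of $da$ restricted to $de^{-1}(\lambda)$. That Jacobian is nonzero at
$(u,z,w)$ exactly when $e_{u(z)}$ is transverse to $\lambda$ there. By Lemma
\ref{lem:perp} and the connectedness used in its proof, the Jacobian has one
strict sign on a dense open subset of $e^{-1}(q)$. Hence $\omega|_\lambda\ne0$.
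\end{proof}

\begin{corollary}\label{cor:iso}
The lines of $\cQ(D)$ are exactly the embedded 2-spheres which are tangent to $D$
and generate $H_2(P)$. The isomorphisms $\cQ(D)\to\cQ(D')$ are exactly the maps
induced by diffeomorphisms of $P$ which carry $D$ to $D'$.
\end{corollary}

\begin{proof}
A sphere tangent to $D$ has $J$-invariant tangent planes. With the complex
orientation it has positive degree, by tameness. This gives the first statement,
and it shows that a diffeomorphism carrying $D$ to $D'$ induces an isomorphism.
Conversely, B\"odi and Kramer \cite{BK} proved that a continuous isomorphism of
smooth generalized polygons is smooth. It carries $D$ to $D'$ because $D_p$ is
the union of the tangent planes of the lines through $p$.
\end{proof}

\section{Tame deformations}\label{sec:tame}

This section is devoted to the proof of the main theorem.

\begin{theorem}\label{thm:tame}
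The complete distributions form an open and closed subset of the space of tame
elliptic distributions on $\CC\PP^3$. In particular, every $D$ in the connected
component of $D_0$ defines a smooth generalized quadrangle $\cQ(D)$ with
parameters $(2,2)$.
\end{theorem}

By Proposition \ref{prop:moduli} and Theorem \ref{thm:quad}, only closedness
remains to be shown. Let $D_k$ be complete distributions which converge to a tame
elliptic distribution $D$. We choose the auxiliary metrics and connections so
that they converge as well. Below, $k$ is large and all constants are independent
of $k$.

\subsection{Uniform estimates}
Call a parametrization $u$ of a line \emph{normalized} if $\sup|du|$ is at most
twice its infimum over all M\"obius reparametrizations.

\begin{lemma}\label{lem:compact}
Every sequence $u_k$ of normalized lines of $D_k$ has a subsequence which
converges smoothly to a line of $D$. For every normalized line $u$ of $D_k$,
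every $s\in V_u$ and every $z\in S^2$,
\begin{equation}\label{eq:jet}
\|s\|_{C^1}\le C\,\big(|s(z)|+|\nabla s(z)|+|\nabla^2s(z)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a closed 2-form which is positive on the integral planes of $D$.
It is uniformly positive on those of $D_k$. Hence its cohomology class is a
positive multiple of $h$, and the lines of $D_k$ have uniformly bounded area. By
Gromov's compactness theorem for curves of bounded area \cite{Gromov,Ye}, a
subsequence of $u_k$ converges to a connected union of $J$-holomorphic spheres of
total degree one. These spheres are tangent to $D$, so each nonconstant one has
positive $\omega$-area and thus positive degree. There is therefore only one of
them, and suitable reparametrizations of $u_k$ converge smoothly. It follows that
$\sup|du_k|$ is bounded, and elliptic regularity gives the first claim.

If \eqref{eq:jet} failed, there would be $s_k\in V_{u_k}$ with $\|s_k\|_{C^1}=1$
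whose 2-jets at some points $z_k$ tend to zero. By elliptic estimates, a
subsequence would converge smoothly to a nonzero $s\in V_u$, where $u=\lim u_k$.
This $s$ would have a zero of order at least three, contrary to (F1).
\end{proof}

For $\lambda\in\PP(D_k)$, let $u_\lambda$ be a normalized parametrization of the
line tangent to $\lambda$, and let $z_\lambda$ be the point of tangency. Let
$\omega_{FS}$ be the Fubini--Study form in the class $h$. For $p\in P$, integrate
$e_p^*\omega_{FS}^2$ over the fibers of $B_p\to\PP((D_k)_p)$, and let
$\rho_{k,p}$ be the density of the result with respect to the area form of the
base. Lemma \ref{lem:perp} gives
\begin{equation}\label{eq:mass}
\int_{\PP((D_k)_p)}\rho_{k,p}=1 .
\end{equation}

\begin{lemma}\label{lem:estimates}
For every 2-form $\beta$ on $P$ and all $\lambda,\lambda'\in\PP(D_k)$,
\begin{equation}\label{eq:lipschitz}
\Big|\int u_\lambda^*\beta-\int u_{\lambda'}^*\beta\Big|
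\le C\,\|d\beta\|_{C^0}\operatorname{dist}(\lambda,\lambda').
\end{equation}
For every $p\in P$ and every $\lambda\in\PP((D_k)_p)$,
\begin{equation}\label{eq:density}
|\rho_{k,p}(\lambda)|\le C\,|du_\lambda(z_\lambda)|^4 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=u_\lambda$ and $z=z_\lambda$. A unit tangent vector to $\PP(D_k)$ at
$\lambda$ gives a variation field $\xi$ along $u$. Normalized lines are bounded
in $C^2$, so Lemma \ref{lem:jacobi} and \eqref{eq:jet} imply
\begin{equation}\label{eq:key}
\sup_{S^2}|\xi^\perp|\,|du|
\le C\,\big(|\xi(z)|+|du(z)|^2|\dot\lambda(z)|\big).
\end{equation}
The right hand side is bounded. The derivative of $\int u^*\beta$ in the
direction $\xi$ is $\int u^*(\iota_{\xi^\perp}d\beta)$. Its absolute value is at
most $C\|d\beta\|_{C^0}\int|\xi^\perp||du|^2$, and \eqref{eq:lipschitz} follows.

Let $\xi_1,\xi_2$ correspond to an orthonormal basis of the tangent space of
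$\PP((D_k)_p)$ at $\lambda$. Then
\[
|\rho_{k,p}(\lambda)|\le C\int_{S^2}|du|^2\,|\xi_1^\perp|\,|\xi_2^\perp| .
\]
Since $\xi_i(z)=0$, the estimate \eqref{eq:key} gives \eqref{eq:density}.
\end{proof}

\subsection{Absence of cusps}

\begin{proposition}\label{prop:nocusp}
If normalized lines $u_k$ of $D_k$ converge to $u$, then $u$ is immersed.
\end{proposition}

\begin{proof}
Suppose that $du(z_0)=0$, and put $q=u(z_0)$. By (F2), in a local coordinate
$z=x+iy$ centered at $z_0$,
\[
u_x=Xz^b+o(|z|^b),\qquad 0\ne X\in D_q,\quad b\ge1 .
\]
Let $Z\subset\PP(D_q)$ consist of $\CC X$ and the tangent planes of $u$ at the
immersed points of $u^{-1}(q)$. This is a finite set.

By \eqref{eq:density} the functions $\rho_{k,q}$ are uniformly bounded. Hence the
planes in a small fixed neighborhood of $Z$ contribute at most $1/2$ to
\eqref{eq:mass}. Outside this neighborhood there are therefore
$\lambda_k\in\PP((D_k)_q)$ with $\rho_{k,q}(\lambda_k)\ge c>0$. By
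\eqref{eq:density}, $|du_{\lambda_k}(z_{\lambda_k})|$ is bounded away from zero.
After passing to a subsequence, $\lambda_k\to\lambda\notin Z$, and
$u_{\lambda_k}$ converges to a line $v$ of $D$ which has an immersed point with
image $q$ and tangent plane $\lambda$.

On the other hand, $\lambda$ is also a limit of tangent planes of $u_k$. To see
this, choose near $q$ a nowhere zero complex linear form $\eta$ on $D$ with
$\ker\eta_q=\lambda$, and complex linear forms $\eta_k$ on $D_k$ which converge
to $\eta$. Since $\eta(X)\ne0$, the function $\eta(u_x)$ has winding number
$b\ne0$ on all small circles around $z_0$. So $\eta_k((u_k)_x)$ has zeros
$z_k\to z_0$. Each $u_k$ is immersed, by Theorem \ref{thm:quad}. Its tangent
plane $\lambda_k'$ at $z_k$ is the kernel of $\eta_k$, and hence
$\lambda_k'\to\lambda$.

Now $\operatorname{dist}(\lambda_k,\lambda_k')\to0$, and \eqref{eq:lipschitz}
gives $\int u^*\beta=\int v^*\beta$ for every 2-form $\beta$. Taking for $\beta$
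the Hermitian form multiplied by nonnegative functions, we see that $u$ and $v$
have the same image. By (F2) they differ by a reparametrization. Then
$\lambda\in Z$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
By Lemma \ref{lem:compact}, the subsequential limits of normalized lines of the
$D_k$ form a nonempty compact set of lines of $D$. By Proposition
\ref{prop:nocusp}, this set is contained in the manifold $\cM$ of immersed lines
of $D$. By Proposition \ref{prop:moduli}, it is all of $\cM$. Thus $\cM$ is
compact and nonempty, and $D$ is complete.
\end{proof}

\section{Recovering the distribution}\label{sec:converse}

Here we show that, near the classical model, the incidence axioms alone produce
the distribution. Write $W(\CC)=(P,L_0,F_0)$. A quadrangle $(P,L_0,F)$ is
\emph{close} to $W(\CC)$ if $F$ is the image of an embedding $F_0\to P\times L_0$
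close to the inclusion. We identify its lines with their point sets.

\begin{theorem}\label{thm:converse}
Every smooth generalized quadrangle sufficiently close to $W(\CC)$ is $\cQ(D)$
for a unique complete distribution $D$, and $D$ is close to $D_0$.
\end{theorem}

\begin{proof}
The main point is that the tangent planes of the lines through a point span only
four dimensions. Fix a point $p$ on a line $m$, and put $N=T_pP/T_pm$. Since
$F_0$ is compact, all comparisons with $W(\CC)$ below are uniform in $(p,m)$.

\emph{Step 1: two families of planes in $N$.} A tangent vector to $L_0$ at $m$
defines a normal vector field along $m$. It is tangent to the pencil of $x\in m$
exactly when this field vanishes at $x$. For $x\ne p$, let $\Pi(x)\subset N$ be
the space of values at $p$ of the fields which vanish at $x$. For a line
$\ell\ne m$ through $p$, let $\Gamma(\ell)\subset N$ be the image of $T_p\ell$.

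Consider the manifold of all chains $(x,m,p,\ell)$ with $x\neq p$ and
$\ell\neq m$. Since the quadrangle is smooth, the map
$(x,m,p,\ell)\mapsto(x,\ell)$ has a smooth inverse, so its differential is
injective. This says that
\begin{equation}\label{eq:complement}
N=\Pi(x)\oplus\Gamma(\ell)\qquad\text{for }x\neq p,\ \ell\ne m .
\end{equation}

Let $R=T_pm$, and let $S$ be the tangent plane at $m$ of the pencil of $p$.
Define a bilinear map $b\colon R\times S\to N$ by letting $b(r,\nu)$ be the
derivative at $p$ of the field $\nu$ in the direction $r$.

In $W(\CC)$, choose affine coordinates $(x,y,z)$ centered at $p$ in which $m$ is
the $x$-axis and the contact form is $dz-y\,dx$. The normal fields are
$(\delta y,\delta z)=(s'(x),s(x))$, where $s$ is a polynomial of degree at most
two. After rescaling the coordinates on $N=\CC\oplus\CC$ and on $S$, we find that
$b(r,\nu)=(r\nu,0)$ and that $\Pi(x)$ is the graph of multiplication by $x$, with
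$\Pi(\infty)=0\oplus\CC$.

In the given quadrangle it is therefore still true that $b(r,\nu)\ne0$ for
$r,\nu\ne0$. If $\ell$ tends to $m$ in the direction $\nu$, then $\Gamma(\ell)$
tends to $b(R,\nu)$. Use a coordinate on $m$ which is centered at $p$ and close
to the classical one. If $\nu_t$ is a smooth family of fields vanishing at the
points $tr$, $t\in\RR$, then $\nu_t(p)/t$ extends smoothly to $t=0$ with value
$-b(r,\nu_0)$. Hence $\Pi(tr)$ extends smoothly in $(t,r)$, $|r|=1$, to $t=0$,
where it equals $b(r,S)$. This extension is $C^1$-close to the classical one.

\emph{Step 2: the image of $b$ is a 2-plane.} Complex multiplication has an open
orbit under $\mathrm{GL}_2(\RR)^3$ in the 8-dimensional space of bilinear maps
$\RR^2\times\RR^2\to\RR^2$, because its stabilizer has dimension 4. After small
linear changes of coordinates, the first component of $b$ is therefore exactly
$r\nu$. Subtracting from the second coordinate of $N$ a small real linear
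function of the first, we obtain
\[
b(r,\nu)=(r\nu,\ \alpha r\bar\nu+\beta\bar r\nu),\qquad\alpha,\beta\in\CC .
\]

Denote the graph of $w\mapsto Aw+B\bar w$ by $(A,B)$. Two graphs are
complementary exactly when
\[
\Delta=|A_1-A_2|^2-|B_1-B_2|^2
\]
is nonzero. For $|r|=|\nu|=1$ we have
\[
b(r,S)=(\beta\bar r^2,\alpha r^2),\qquad b(R,\nu)=(\alpha\bar\nu^2,\beta\nu^2).
\]
Both planes contain $b(r,\nu)$, so $\Delta=0$ for this pair.

By \eqref{eq:complement}, $\Delta(\Pi(x),\Gamma(\ell))$ has constant sign when
$x$ and $\ell$ range over small punctured discs around $p$ and $m$. Letting
$\ell$ tend to $m$, we see that the function $t\mapsto\Delta(\Pi(tr),b(R,\nu))$
does not change sign near $t=0$. It vanishes at $t=0$, so its derivative there is
zero. Let $(A',B')$ be the derivative of $\Pi(tr)$ at $t=0$. By Step 1 we may
assume that $|A'-r|\le\frac14$ and $|B'|\le\frac14$. The vanishing of the
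derivative reads
\[
\re(\bar\beta r^2A'-\bar\alpha\bar r^2B')
+\re\big(\nu^2(\beta\overline{B'}-\bar\alpha A')\big)=0 .
\]
This holds for every unit $\nu$, so
\[
\bar\alpha A'=\beta\overline{B'},\qquad
\re(\bar\beta r^2A')=\re(\bar\alpha\bar r^2B').
\]
The first equation gives $|\alpha|\le|\beta|/3$. For $r$ with
$\bar\beta r^3=|\beta|$, the second gives $|\beta|\le|\alpha|/3$. Hence
$\alpha=\beta=0$.

\emph{Step 3: the distribution.} By Step 2, $\Pi$ extends continuously to the
sphere $m$, with $\Pi(p)=\CC\oplus0$. It is uniformly close to the classical
family, which consists of all complex lines in $\CC^2$. The unit circle bundle of
$\Pi$ therefore maps to the unit sphere of $N$ with degree $\pm1$, so the planes
$\Pi(x)$, $x\in m$, cover $N$. By \eqref{eq:complement}, this forces
$\Gamma(\ell)=\Pi(p)$ for every $\ell\ne m$.

Thus the tangent planes of all lines through $p$ lie in one 4-dimensional space
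$D_p$. It is the sum of any two of these planes, so $D$ is a smooth distribution
close to $D_0$. In particular $D$ is elliptic, and it is complete by Proposition
\ref{prop:moduli}. By Corollary \ref{cor:iso}, each line of the given quadrangle
is a line of $\cQ(D)$. This gives a continuous injection of $L_0$ into the line
space of $\cQ(D)$. Both are closed connected 6-manifolds, so the injection is
onto. Finally, $D$ is unique because it is spanned by the tangent planes of the
lines.
\end{proof}

\begin{remark}\label{rmk:notopen}
An arbitrarily small deformation of $F_0$ can make the tangent planes at $p$ of
the lines through $p$ span $T_pP$. By Theorem \ref{thm:converse}, the result is
not a smooth quadrangle. So, in contrast to projective planes, being a smooth
quadrangle is not an open condition on the flag manifold.
\end{remark}

\section{Examples}\label{sec:examples}

We conclude with two sources of complete distributions.

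\subsection{Quadrangles without automorphisms}

\begin{theorem}\label{thm:rigid}
For every $n$ there is a family of smooth quadrangles with parameters $(2,2)$,
parametrized by a finite-dimensional ball and containing $W(\CC)$, in which each
isomorphism class has codimension at least $n$. Almost every member of the family
has trivial automorphism group and is not Moufang.
\end{theorem}

\begin{proof}
The $k$-jets of rank four distributions at a point of $P$ depend on
$8\binom{k+6}{6}$ parameters. The $(k+1)$-jets of local diffeomorphisms with a
given source depend on $6\binom{k+7}{6}$ parameters. The difference
\[
c_k=\frac{2(k-17)}{k+1}\binom{k+6}{6}
\]
tends to infinity. Fix $k$ with $c_k>\max(n,6)$.

Choose a finite-dimensional space $E$ of sections of
$\operatorname{Hom}_\RR(D_0,D_0^\perp)$ whose $k$-jets at any two distinct points
can be prescribed independently. For instance, embed $P$ in a Euclidean space and
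multiply finitely many generating sections by all polynomials of degree at most
$2k+1$. Let $D_\varphi$ be the graph of $\varphi\in E$. For $\varphi$ in a small
ball, $D_\varphi$ is complete. We consider the family $\cQ(D_\varphi)$ and use
Corollary \ref{cor:iso}.

Fix $\psi\in E$ and $p\in P$. Consider the pairs $(\varphi,\gamma)$ in which
$\gamma$ is the $(k+1)$-jet at $p$ of a local diffeomorphism that carries the
$k$-jet of $D_\psi$ to that of $D_\varphi$. By the choice of $E$, these pairs
form a manifold of dimension $\dim E-c_k$. Its projection to $E$ contains every
$\varphi$ with $\cQ(D_\varphi)\cong\cQ(D_\psi)$. This proves the first statement.

Next consider the pairs $(\varphi,\gamma)$ in which the source and target of
$\gamma$ are arbitrary distinct points, and $\gamma$ carries the $k$-jet of
$D_\varphi$ at the source to its $k$-jet at the target. They form a manifold of
dimension $\dim E+6-c_k<\dim E$, whose projection to $E$ has measure zero. For
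$\varphi$ outside this projection, an automorphism of $\cQ(D_\varphi)$ fixes all
points and is trivial. A compact connected Moufang polygon has a flag-transitive
group of continuous automorphisms \cite[Theorem A]{GKK}, so $\cQ(D_\varphi)$ is
not Moufang.
\end{proof}

\subsection{Definite connections on the 4-sphere}
Identify $P$ with the unit sphere bundle of $\Lambda^+\to S^4$. Then $D_0$ is the
horizontal distribution of the Levi-Civita connection of the round metric
\cite{BryantS4}. A metric connection on $\Lambda^+$, with curvature $\Phi$
regarded as a $\Lambda^+$-valued 2-form, is called \emph{definite} if
$\Phi(X,Y)\ne0$ for all linearly independent $X$ and $Y$. Equivalently, the
2-form $\langle\Phi,j\rangle$ is nondegenerate for all $j\ne0$ \cite{FP}.

At a unit vector $j$, the Levi form of the horizontal distribution is, up to
sign, $\Phi\times j$. So the horizontal distribution of a definite connection is
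elliptic. The closed coupling form of \cite{Reznikov,FP} restricts on it to a
nonzero constant multiple of $\langle\Phi,j\rangle$. If $X$ and $Y$ span an
integral plane, then $\Phi(X,Y)$ is a nonzero multiple of $j$, so the
distribution is tame.

By Theorem \ref{thm:tame}, every connection which can be joined to the round one
through definite connections defines a smooth quadrangle. Its points are those of
the twistor space, and its flags are the oriented tangent 2-planes of $S^4$. Its
lines project to immersed spheres in $S^4$ along which the connection has a
parallel unit section.

\end{document}
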